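\documentclass[reqno]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
 \newtheorem{thm}{Theorem}[section]
 \newtheorem{lem}[thm]{Lemma}
 \newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
 \newtheorem{ex}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\allowdisplaybreaks

\begin{flushleft}
{\Large {\bf Products of random matrices, directed polymers, and the Thorin
class of infinitely divisible distributions}}
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\noindent {\bf Abstract}. The Thorin class is the range of the stochastic
integral mapping $\Psi_0$. Bondesson proved that its part on the half-line is
closed under multiplication of independent random variables. We prove the
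corresponding theorem for matrices: in a product of independent random matrices
with independent nonnegative entries from the Thorin class, every entry belongs
to the Thorin class. So does the partition function of a directed polymer with
such weights, on any finite acyclic graph. It follows that the values of the
solution of the one-dimensional stochastic heat equation, and the masses of the
critical two-dimensional stochastic heat flow, are infinitely divisible and
selfdecomposable and have unimodal densities. Examples show that the result
extends neither to all multi-affine polynomials with nonnegative coefficients
nor to joint distributions.

\medskip
\noindent {\small {\it Short title}. Random matrix products and the Thorin class}

\bigskip
\section{Introduction}

Write $ID$ for the class of infinitely divisible distributions on $\R$ and, for
$\rho\in ID$, write $\{X_s^{(\rho)}\}$ for a L\'evy process having law $\rho$ at
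time $1$. A non-random function $f$ defines the stochastic integral mapping
\[
\Phi_f\,\rho=\mathcal L\left(\int_0^{\infty-}f(s)\,dX_s^{(\rho)}\right)
\]
on the set of those $\rho$ for which the integral converges. When $f(s)=e^{-s}$,
its range is the class $L$ of selfdecomposable distributions. When $f$ is the
inverse function of $t\mapsto\int_t^\infty u^{-1}e^{-u}du$, the mapping is
denoted by $\Psi_0$, and its range is the Thorin class $T$ (Barndorff-Nielsen et
al.\ (2006)). The ranges of the iterates of either mapping decrease to the class
$L_\infty$ generated by the stable distributions; see Maejima and Sato (2009)
and, for whole families of mappings, Sato (2011). Thus
\[
L_\infty\subset T\subset L\subset ID.
\]
The members of $T$ carried by $\R_+=[0,\infty)$ are the generalized gamma
convolutions. We denote their class by $T_+$, and we say that a random variable
is in $T$ or in $T_+$ when its law is.

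All these classes are well understood in terms of L\'evy measures. But a
distribution produced by a stochastic model seldom comes with a L\'evy measure,
and it can be hard to decide whether it lies in one of the ranges, or even in
$ID$. Thorin (1977a, b) introduced his class in order to answer this question
for the Pareto and lognormal distributions. Most later results of this kind
start from a formula for the density or for a transform; see Bondesson (1992)
and, for recent instances, Wang (2026) and Wang and Yin (2026).

An important exception is the theorem of Bondesson (2015) that $T_+$ is closed
under products, as well as sums, of independent random variables. It covers
every expression built by addition and multiplication in which each variable
occurs once. It does not cover an entry of a product of three $2\times2$ random
matrices, since the terms to be added then share factors. The same dependence is
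present in linear random recursions in more than one dimension and in
discretizations of linear stochastic partial differential equations. In this
paper we show that the Thorin class is preserved in spite of it.

\begin{thm}\label{t1}
{\rm(i)} Let $M_1,\dots,M_n$ be independent $T$-matrices and let $a$ be a
non-random vector with nonnegative coordinates, of sizes such that
$Z=M_n\cdots M_1a$ is defined. Let $Y$ be a random vector, independent of $Z$,
whose coordinates are independent and in $T$. Then $\langle Y,Z\rangle$ is in
$T$. In particular, every entry of a product of independent random matrices with
independent entries in $T_+$ is in $T_+$.

{\rm(ii)} Let the edges $e$ of a finite directed graph without directed cycles
carry independent weights $X_e$ in $T_+$, and let
\[
Z_{x,y}=\sum_{\pi\colon x\to y}\ \prod_{e\in\pi}X_e ,
\]
the sum being over the directed paths from $x$ to $y$. Then
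$\sum_{x,y}a_xc_yZ_{x,y}$ is in $T$ for all $a_x\geq0$ and $c_y\in\R$. In
particular, each $Z_{x,y}$ is in $T_+$.
\end{thm}

Since $T$ is weakly closed, the conclusion passes to scaling limits.

\begin{thm}\label{t2}
{\rm(i)} Let $u(t,x)$ be the solution of the stochastic heat equation on $\R$
with a non-random initial measure $\varrho\neq0$. Then every real linear
combination of finitely many values $u(t_j,x_j)$, $t_j>0$, is in $T$. Each
$u(t,x)$, $t>0$, is selfdecomposable and has a unimodal density.

{\rm(ii)} Let $\mathcal Z_t$, $t>0$, be the critical two-dimensional stochastic
heat flow. Let $\varphi\geq0$ and $\psi$ be continuous functions on $\R^2$ with
compact support, neither of them identically zero. Then
$\mathcal Z_t(\varphi,\psi)$ is in $T$. If also $\psi\geq0$, then
$\mathcal Z_t(\varphi,\psi)$ has a unimodal density and, with $m$ and $\sigma^2$
denoting its mean and variance,
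\begin{equation}\label{e-tail}
P\big(\mathcal Z_t(\varphi,\psi)\leq\varepsilon m\big)
\leq(e\varepsilon)^{m^2/\sigma^2},\qquad\varepsilon>0.
\end{equation}
\end{thm}

We now define the terms used above. A gamma variable of shape $k>0$ has density
$y^{k-1}e^{-y}/\Gamma(k)$ on $(0,\infty)$. A \emph{$T$-matrix} is a limit in law
of random matrices of the form
\begin{equation}\label{e-Tm}
C+\sum_{l=1}^N G_l\,v_lu_l^{\top},
\end{equation}
where $G_1,\dots,G_N$ are independent gamma variables and the matrix $C$ and the
vectors $u_l,v_l$ are non-random with nonnegative entries. Taking coordinate
vectors for the $u_l$ and multiples of coordinate vectors for the $v_l$, we see
from Proposition \ref{p-T} below that a matrix with independent entries in $T_+$
is a $T$-matrix. Constants belong to $T$, so that $Y$, or any of the weights,
may be non-random. The path of length zero has weight $1$. The variable
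$Z_{x,y}$ is the partition function of a directed polymer. Weights on vertices
are included, since a vertex can be split into two vertices joined by an edge.

The stochastic heat equation is
\begin{equation}\label{e-she}
\partial_tu=\tfrac12\partial_x^2u+\beta\,u\,\xi
\end{equation}
in the It\^o sense, with $\beta>0$ and $\xi$ a space-time white noise; $\log u$
solves the Kardar--Parisi--Zhang equation. Let $U_\beta(y;t,x)$ be the solution
with initial measure $\delta_y$. Its mean is the heat kernel $p_t(x-y)$. In
Theorem \ref{t2} we assume that $\varrho$ is a nonnegative measure with
$\int p_t(x-y)\varrho(dy)<\infty$ for all $t>0$ and $x$, and
$u(t,x)=\int U_\beta(y;t,x)\varrho(dy)$. The critical stochastic heat flow is
the two-dimensional counterpart constructed by Caravenna et al.\ (2023), with
any value of its parameter. It is a random measure $\mathcal Z_t(dx,dy)$ on
$\R^2\times\R^2$, and
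$\mathcal Z_t(\varphi,\psi)=\int\varphi(x)\psi(y)\mathcal Z_t(dx,dy)$.

Section 2 collects the results that we use and discusses related work. Both
theorems are proved in Section 3. Section 4 contains further applications and
two counterexamples, and Section 5 a few remarks.

\section{Known results}

For the following facts see Bondesson (1992) and Barndorff-Nielsen et al.\
(2006).

\begin{prop}\label{p-T}
The class $T$ $[$resp.\ $T_+]$ is the weak closure of the set of laws of finite
sums $\sum_lc_lG_l$ with independent gamma variables $G_l$ and $c_l\in\R$
$[$resp.\ $c_l\geq0]$. A variable $X\geq0$ is in $T_+$ if and only if
\begin{equation}\label{e-ggc}
-\log Ee^{-sX}=bs+\int_{(0,\infty)}\log(1+s/u)\,\tau(du),\qquad s\geq0,
\end{equation}
for some $b\geq0$ and some measure $\tau$. In that case $b$ is the left endpoint
of the support.
\end{prop}

The total mass of $\tau$ is called the Thorin mass of $X$. The class $T_+$
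contains the lognormal, Pareto, and inverse gamma distributions and the laws of
ratios of independent gamma variables.

\begin{prop}\label{p-Y}
Every distribution in $L$ other than a point mass is absolutely continuous and
unimodal.
\end{prop}

Unimodality is the theorem of Yamazato (1978). See Theorems 27.13 and 53.1 of
Sato (1999).

To state the two limit theorems that we need, let $S$ be the simple random walk
on $\mathbb Z^d$. Given i.i.d.\ weights $X(i,x)$, independent of $S$, put
\begin{equation}\label{e-poly}
Z(y;n,x)=E^S\Big[\,1_{\{S_n=x\}}\prod_{i=1}^nX(i,S_i)\ \Big|\ S_0=y\Big],
\end{equation}
where the expectation is over the walk only. Non-integer arguments are rounded
to lattice points of the appropriate parity. The first result is due to Alberts
et al.\ (2014), the second to Caravenna et al.\ (2023).

\begin{prop}\label{p-AKQ}
Let $d=1$ and $X(i,x)=1+\beta N^{-1/4}\omega(i,x)$, where the $\omega(i,x)$ are
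i.i.d.\ with mean $0$, variance $1$, and all moments finite. As $N\to\infty$,
the field $\frac12\sqrt N\,Z(\sqrt Ny;Nt,\sqrt Nx)$, $0<t\leq1$, $x,y\in\R$,
converges in finite-dimensional distributions to $U_{\sqrt2\beta}(y;t,x)$.
\end{prop}

\begin{prop}\label{p-CSZ}
Let $d=2$ and $X(i,x)=\exp(\beta_N\omega(i,x)-\beta_N^2/2)$, where the
$\omega(i,x)$ are independent standard Gaussian variables, and omit the factor
$i=n$ in \eqref{e-poly}. Suppose that, for some $\vartheta\in\R$,
\[
(e^{\beta_N^2}-1)\sum_{n=1}^NP(S_{2n}=S_0)=1+\frac{\vartheta+o(1)}{\log N}.
\]
Then the random measure $\frac N4Z(\sqrt Nx;Nt,\sqrt Ny)\,dx\,dy$ converges in
law, for the vague topology, to $\mathcal Z_t(dx,dy)$. The mean and the
covariance of the limit are given by strictly positive, locally integrable
kernels.
\end{prop}

The law of $u(t,x)$ is known explicitly for special initial data, for instance
$\varrho=\delta_0$ (Amir et al.\ (2011)). Smoothness of densities for the
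stochastic heat equation was obtained by Malliavin calculus in Mueller and
Nualart (2008). Strict positivity of the masses of $\mathcal Z_t$, which
\eqref{e-tail} also gives, is due to Clark and Tsai (2025) and Nakashima (2025).
We know of no earlier proof of infinite divisibility or unimodality for either
model.

Let $\HH=\{z\colon\im z>0\}$. A \emph{Pick function} is a holomorphic function
$g$ on $\HH$ with $\im g\geq0$. We use two consequences of the Nevanlinna
representation (see Donoghue (1974)).

\begin{prop}\label{p-Pick}
Let $g$ be a Pick function.\\
{\rm(i)} There is a constant $K$ such that $|g(z)|\leq K(1+|z|^2)/\im z$ on
$\HH$.\\
{\rm(ii)} If $iy\,g(iy)\to-k$ as $y\to\infty$, with $0<k<\infty$, then
$g(z)=\int_\R(u-z)^{-1}\lambda(du)$ for a measure $\lambda$ of total mass $k$.
\end{prop}

Our method has three sources. The passage from a generalized Stieltjes transform
to the Thorin class in Lemma \ref{l-proj} is the Markov--Krein correspondence;
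see Cifarelli and Regazzini (1990) and James et al.\ (2008). Lemma \ref{l-flow}
is a half-plane relative of lemmas of Libera (1965) and Ruscheweyh and
Sheil-Small (1973) in geometric function theory. Finally, the idea of carrying a
half-plane condition in several variables through an induction comes from the
theory of stable polynomials (Borcea and Br\"and\'en (2009)). If the exponent
$-\theta$ below is replaced by a positive integer, the analogue of our inductive
step is close to the monotone column permanent theorem of Br\"and\'en et al.\
(2011). None of these results is needed in the proof. Neither is the theorem of
Bondesson (2015), which we recover as the case of $1\times1$ matrices.

\section{Proofs of Theorems 1.1 and 1.2}

The vector $Z$ in Theorem \ref{t1} need not be infinitely divisible (Example
\ref{x-joint}), so the induction cannot be carried out within a class of
infinitely divisible distributions. We use the following class instead. Fix
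$\theta>0$. For a random vector $Z=(Z_1,\dots,Z_n)$ in $\R_+^n$ let
\[
F_Z(w)=E\big[(w_0+w_1Z_1+\dots+w_nZ_n)^{-\theta}\big],\qquad
w=(w_0,\dots,w_n)\in\HH^{n+1}.
\]
All powers and logarithms are principal. The function $F_Z$ is holomorphic and
satisfies
\begin{equation}\label{e-bound}
|F_Z(w)|\leq(\im w_0)^{-\theta}.
\end{equation}
It is not identically zero, because $(iy)^\theta F_Z(iy,w_1,\dots,w_n)\to1$ as
$y\to\infty$ by bounded convergence. We write $Z\in\mathcal K_\theta$ if $F_Z$
has no zeros in $\HH^{n+1}$ and
\begin{equation}\label{e-K}
\im\frac{\partial_jF_Z(w)}{F_Z(w)}\geq0\qquad
\text{for }w\in\HH^{n+1}\text{ and }j=0,1,\dots,n.
\end{equation}
The dimension $n$ is arbitrary. We shall repeatedly use Hurwitz's theorem: on a
domain, a locally uniform limit of zero-free holomorphic functions is either
zero-free or identically zero.

\begin{lem}\label{l-easy}
{\rm(i)} Non-random vectors in $\R_+^n$ belong to $\mathcal K_\theta$.\\
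{\rm(ii)} The class $\mathcal K_\theta$ is closed under convergence in law.\\
{\rm(iii)} If $Z\in\mathcal K_\theta$ and $C$ is a non-random matrix with
nonnegative entries, then $CZ\in\mathcal K_\theta$.
\end{lem}

\begin{proof}
For $Z=a$, put $a_0=1$. Then
$\partial_jF_Z/F_Z=-\theta a_j/\sum_{l=0}^na_lw_l$, which gives (i).

If $Z^{(r)}\to Z$ in law, then $F_{Z^{(r)}}\to F_Z$ pointwise, and the
convergence is locally uniform by \eqref{e-bound}. If the $Z^{(r)}$ are in
$\mathcal K_\theta$, then $F_Z$ is zero-free by Hurwitz's theorem, and the
logarithmic derivatives converge. This proves (ii).

If all entries of $C$ are positive, then
$F_{CZ}(w_0,w')=F_Z(w_0,C^{\top}w')$, where all coordinates of $C^{\top}w'$ are
in $\HH$. Hence (iii) follows from the chain rule. The general case follows from
this and (ii).
\end{proof}

The next lemma says that a certain complex measure, once normalized, acts on
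Pick functions as a probability measure on $\HH$ does. Integrals from $z$ to
$z+i\infty$ are taken along the vertical half-line.

\begin{lem}\label{l-flow}
Let $h$ be holomorphic and zero-free on $\HH$, and suppose that
$\im(h'/h)\geq c$ for a constant $c>0$. Then, for every $z\in\HH$ and every Pick
function $g$,
\[
\int_z^{z+i\infty}h(\zeta)\,d\zeta\neq0\qquad\text{and}\qquad
\im\frac{\int_z^{z+i\infty}g(\zeta)h(\zeta)\,d\zeta}
{\int_z^{z+i\infty}h(\zeta)\,d\zeta}\geq0.
\]
\end{lem}

\begin{proof}
Put $p=h'/h$. Since $\partial_y\log|h(z+iy)|=-\im p(z+iy)$, we have
\begin{equation}\label{e-decay}
|h(z+iy)|\leq|h(z)|e^{-cy},\qquad y\geq0.
\end{equation}
So both integrals converge, by Proposition \ref{p-Pick} (i).

Let $\Delta$ be the closed disc with center $i/(2c)$ and radius $1/(2c)$. It
consists of $0$ and the numbers $-1/r$ with $\im r\geq c$. Let $\mathcal C$ be
the set of holomorphic functions $R\colon\HH\to\Delta$. This set is convex and,
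by Montel's theorem, compact for locally uniform convergence. For
$R\in\mathcal C$ and $z\in\HH$ consider the differential equation
\[
\frac{d}{dt}z_t=R(z_t),\qquad z_0=z.
\]
Its solution satisfies
\begin{equation}\label{e-flow}
\im z_t\geq\im z,\qquad|z_t-z|\leq t/c.
\end{equation}
Hence it exists for all $t\geq0$, and it is holomorphic in $z$. For a Pick
function $g$ define
\[
V_Rg(z)=\int_0^\infty e^{-t}g(z_t)\,dt.
\]
By \eqref{e-flow} and Proposition \ref{p-Pick} (i), the integral converges
locally uniformly in $z$ and uniformly in $R$. Thus $V_Rg$ is a Pick function.
Differentiating the identity $V_Rg(z_s)=e^s\int_s^\infty e^{-t}g(z_t)dt$ at
$s=0$, we obtain
\begin{equation}\label{e-res}
R\,(V_Rg)'=V_Rg-g.
\end{equation}

Since $\im V_Rp\geq c$, the map $R\mapsto-1/V_Rp$ sends $\mathcal C$ into
itself. It is continuous. Indeed, if $R_m\to R$ in $\mathcal C$, the
corresponding solutions $z_t$ converge for each $z$ and $t$, by \eqref{e-flow}
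and Gronwall's inequality. Then $V_{R_m}p\to V_Rp$ pointwise by dominated
convergence, and pointwise convergence in $\mathcal C$ is locally uniform. By
the Schauder--Tychonoff theorem there is $R\in\mathcal C$ such that $R=-1/r$,
where $r=V_Rp$. In particular $R$ has no zeros.

For this $R$, formula \eqref{e-res} gives $R'=R^2r'=R(r-p)=-1-pR$, that is,
$(hR)'=-h$. Using \eqref{e-res} again, we get
\[
(hR\,V_Rg)'=-h\,V_Rg+h\,(V_Rg-g)=-gh.
\]
Both $hR$ and $hR\,V_Rg$ tend to $0$ along vertical half-lines, by
\eqref{e-decay} and Proposition \ref{p-Pick} (i). Therefore
\[
\int_z^{z+i\infty}h\,d\zeta=h(z)R(z)\neq0,\qquad
\int_z^{z+i\infty}gh\,d\zeta=h(z)R(z)\,V_Rg(z).
\]
The quotient in the statement is thus $V_Rg(z)$, whose imaginary part is
nonnegative.
\end{proof}

\begin{lem}\label{l-key}
Let $Z=(Z_1,\dots,Z_n)\in\mathcal K_\theta$, and let $G$ be a gamma variable of
shape $k\in(0,1]$, independent of $Z$. Then
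$(Z_1,\dots,Z_n,GZ_n)\in\mathcal K_\theta$.
\end{lem}

\begin{proof}
Write $F=F_Z$, and write $\widetilde F(w,v)$, with $w\in\HH^{n+1}$ and
$v\in\HH$, for the transform of the enlarged vector. Let $\mathbf e_n$ be the
coordinate vector of the variable $w_n$. Conditioning on $G$ gives
\[
\widetilde F(w,v)=\frac1{\Gamma(k)}\int_0^\infty
F(w+vy\,\mathbf e_n)\,y^{k-1}e^{-y}\,dy.
\]
Set
\[
h(\zeta)=F(w+\zeta\mathbf e_n)\,\zeta^{k-1}e^{-\zeta/v},\qquad\zeta\in\HH.
\]
We substitute $\zeta=vy$ and turn the ray $v\R_+$ into the ray $i\R_+$. This is
permitted by \eqref{e-bound}, because the angle between the two rays is less
than $\pi/2$, so that $e^{-\zeta/v}$ decays exponentially in the closed sector
between them. Thus
\begin{equation}\label{e-vert}
\widetilde F(w,v)=\frac{v^{-k}}{\Gamma(k)}\int_0^{i\infty}h(\zeta)\,d\zeta.
\end{equation}
The function $h$ has no zeros, and
\[
\frac{h'(\zeta)}{h(\zeta)}=\frac{\partial_nF}{F}(w+\zeta\mathbf e_n)
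-\frac{1-k}{\zeta}-\frac1v.
\]
The first two terms are Pick functions of $\zeta$, and $\im(-1/v)>0$. Hence
Lemma \ref{l-flow} applies to $h$.

Let $\widetilde F_\varepsilon$ be defined by \eqref{e-vert} with the lower limit
$0$ replaced by $i\varepsilon$. It is holomorphic on $\HH^{n+2}$, it is
zero-free by Lemma \ref{l-flow}, and it converges to $\widetilde F$ locally
uniformly as $\varepsilon\downarrow0$. By Hurwitz's theorem $\widetilde F$ is
zero-free.

For $0\leq j\leq n$, the quotient
$\partial_j\widetilde F_\varepsilon/\widetilde F_\varepsilon$ is the quotient of
Lemma \ref{l-flow} for $z=i\varepsilon$ and the Pick function
$g(\zeta)=(\partial_jF/F)(w+\zeta\mathbf e_n)$. Letting
$\varepsilon\downarrow0$, we obtain
$\im(\partial_j\widetilde F/\widetilde F)\geq0$.

It remains to treat the variable $v$. Fix $w$. From \eqref{e-vert},
\begin{equation}\label{e-dv}
\frac{\partial_v\widetilde F}{\widetilde F}=-\frac kv+\frac{q(v)}{v^2},
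\qquad\text{where}\quad
q(v)=\frac{\int_0^{i\infty}\zeta h(\zeta)\,d\zeta}
{\int_0^{i\infty}h(\zeta)\,d\zeta}.
\end{equation}
Lemma \ref{l-flow} with $g(\zeta)=\zeta$ and $z=i\varepsilon\to0$ shows that $q$
is a Pick function of $v$. Turning the ray back, we see that
\[
\frac{q(v)}v=\frac{\int_0^\infty F(w+vy\,\mathbf e_n)\,y^ke^{-y}\,dy}
{\int_0^\infty F(w+vy\,\mathbf e_n)\,y^{k-1}e^{-y}\,dy}
\longrightarrow k\qquad(v\to0),
\]
by \eqref{e-bound} and $F(w)\neq0$. So Proposition \ref{p-Pick} (ii) applies to
the Pick function $s\mapsto q(-1/s)$, and
$q(-1/s)=\int(u-s)^{-1}\lambda(du)$ with $\lambda$ of total mass $k$. For
$s=-1/v\in\HH$, formula \eqref{e-dv} becomes
\[
\frac{\partial_v\widetilde F}{\widetilde F}
=\int_\R\Big(s+\frac{s^2}{u-s}\Big)\lambda(du)
=\int_\R\Big(\frac{u^2}{u-s}-u\Big)\lambda(du).
\]
The last integrand has nonnegative imaginary part, and the lemma follows.
\end{proof}

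\begin{lem}\label{l-mat}
If $Z\in\mathcal K_\theta$ and $M$ is a $T$-matrix independent of $Z$, then
$MZ\in\mathcal K_\theta$.
\end{lem}

\begin{proof}
By Lemma \ref{l-easy} (ii) we may assume that $M$ has the form \eqref{e-Tm}.
Splitting each $G_l$ into independent summands, we may also assume that all
shapes are at most $1$. Append to $Z$ the coordinate $\langle u_1,Z\rangle$ by
Lemma \ref{l-easy} (iii), and then the coordinate $G_1\langle u_1,Z\rangle$ by
Lemma \ref{l-key}. Repeat this for $l=2,\dots,N$; at each stage $G_l$ is
independent of the vector obtained so far. The final vector is in
$\mathcal K_\theta$, and $MZ=CZ+\sum_lG_l\langle u_l,Z\rangle v_l$ is its image
under a matrix with nonnegative entries.
\end{proof}

\begin{lem}\label{l-proj}
If $Z\in\mathcal K_\theta$ for every $\theta>0$, then $\langle c,Z\rangle$ is in
$T$ for every $c\in\R^n$.
\end{lem}

\begin{proof}
Let $X=\langle c,Z\rangle$, fix $\theta$, and put $f(w)=E[(w+X)^{-\theta}]$ for
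$w\in\HH$. By bounded convergence, $(iy)^\theta f(iy)\to1$ and
$(iy)^{\theta+1}f'(iy)\to-\theta$ as $y\to\infty$. Moreover $f(w)$ is the
locally uniform limit of $F_Z(w,c_1+i\varepsilon,\dots,c_n+i\varepsilon)$ as
$\varepsilon\downarrow0$. Hence $f$ is zero-free and $f'/f$ is a Pick function.
By Proposition \ref{p-Pick} (ii) and a reflection,
\[
\frac{f'(w)}{f(w)}=-\int_\R\frac{\kappa(du)}{w+u}
\]
for a measure $\kappa$ of total mass $\theta$.

Let $G^{(\theta)}$ be a gamma variable of shape $\theta$, independent of $X$,
and let $\phi$ be the characteristic function of $G^{(\theta)}X$. For $z>0$ we
have $\phi(z)=E[(1-izX)^{-\theta}]=(i/z)^\theta f(i/z)$, and therefore
\[
\frac{\phi'(z)}{\phi(z)}=\int_\R\frac{iu}{1-izu}\,\kappa(du).
\]
It follows that, for $0<\varepsilon<z$,
\[
\frac{\phi(z)}{\phi(\varepsilon)}=\exp\Big(-\int_\R
\big(\log(1-izu)-\log(1-i\varepsilon u)\big)\kappa(du)\Big).
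\]
Take absolute values and let $\varepsilon\downarrow0$. Since $\phi(z)\neq0$,
monotone convergence gives $\int\log(1+z^2u^2)\kappa(du)<\infty$. Dominated
convergence then gives
\[
\phi(z)=\exp\Big(-\int_\R\log(1-izu)\,\kappa(du)\Big),
\]
and this extends to $z\leq0$ by conjugation. If $u$ in the integrand is replaced
by a function of $u$ taking finitely many values, the right-hand side becomes
the characteristic function of a real linear combination of independent gamma
variables. Choosing such functions converging to $u$ and bounded in modulus by
$|u|$, we see that $G^{(\theta)}X$ is in $T$. Finally,
$\theta^{-1}G^{(\theta)}X\to X$ in law as $\theta\to\infty$. Hence $X$ is in
$T$.
\end{proof}

\noindent{\it Proof of Theorem \ref{t1}}.
(i) By Lemma \ref{l-easy} (i) and Lemma \ref{l-mat}, $Z\in\mathcal K_\theta$ for
all $\theta>0$. By Proposition \ref{p-T} it suffices to consider
$Y_j=\sum_lc_{jl}G_{jl}$, with finitely many independent gamma variables
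$G_{jl}$ and real $c_{jl}$. The vector with coordinates $G_{jl}Z_j$ is the image
of $Z$ under an independent $T$-matrix, so it is in every $\mathcal K_\theta$.
Now $\langle Y,Z\rangle$ is a real linear combination of these coordinates, and
Lemma \ref{l-proj} applies. The last assertion is the case where $a$ and $Y$ are
coordinate vectors.

(ii) List the edges as $e_1,\dots,e_N$ in such a way that all edges entering a
vertex come before all edges leaving it. For an edge $e$ from $x$ to $y$ let
$M_e=I+X_e\,\mathbf e_y\mathbf e_x^{\top}$, where $\mathbf e_x$ is the
coordinate vector of the vertex $x$. These are independent $T$-matrices. The
edges of any path occur in increasing order, so the $(y,x)$ entry of
$M_{e_N}\cdots M_{e_1}$ is $Z_{x,y}$. Apply (i) with $Y=c$.
\qed

\medskip
\noindent{\it Proof of Theorem \ref{t2}}.
Any finite family of the variables \eqref{e-poly} consists of partition
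functions of one finite acyclic graph, with the weights $X(i,x)$ on vertices and
the constant weights $1/(2d)$ on edges.

(i) By Brownian scaling, which changes only $\beta$ and $\varrho$, we may assume
that all $t_j\leq1$. In Proposition \ref{p-AKQ} take $\omega=G-1$ with $G$ a
gamma variable of shape $1$. The weights are then in $T_+$ for large $N$. By
Theorem \ref{t1} (ii) and the closedness of $T$,
\[
\sum_{l,j}a_lc_j\,U_\beta(y_l;t_j,x_j)
\]
is in $T$ for finitely many $a_l\geq0$ and $c_j\in\R$. The map
$y\mapsto U_\beta(y;t,x)$ is continuous in $L^1(P)$, with norm $p_t(x-y)$. Hence
$\sum_jc_ju(t_j,x_j)$ is a limit in $L^1(P)$ of such sums, and it is in $T$. The
variable $u(t,x)$ is not constant, since the kernel
$\beta p_{t-s}(x-z)(p_s*\varrho)(z)$ of its first Wiener chaos is positive. Now
use $T\subset L$ and Proposition \ref{p-Y}.

(ii) The weights in Proposition \ref{p-CSZ} are lognormal, hence in $T_+$. The
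integral of $\varphi(x)\psi(y)$ against the $N$th measure is a finite sum of the
form treated in Theorem \ref{t1} (ii). So $X=\mathcal Z_t(\varphi,\psi)$ is in
$T$. Let $\psi\geq0$. Then $X$ is in $T_+$, and $m$ and $\sigma^2$ are positive
and finite. Proposition \ref{p-Y} gives the unimodal density. The derivative of
\eqref{e-ggc} can be written as $\int_{\R_+}(1+sv)^{-1}\eta(dv)$, where $\eta$
is $b\delta_0$ plus the image of $u^{-1}\tau(du)$ under $u\mapsto1/u$. This
measure has total mass $m$ and first moment $\sigma^2$. By Jensen's inequality
the derivative is at least $m/(1+s\sigma^2/m)$, so that
\[
Ee^{-sX}\leq(1+s\sigma^2/m)^{-m^2/\sigma^2}.
\]
Taking $s=m/(\varepsilon\sigma^2)$ in
$P(X\leq\varepsilon m)\leq e^{s\varepsilon m}Ee^{-sX}$, we obtain
\eqref{e-tail}.
\qed

\section{Some examples}

The first four examples are applications of Theorem \ref{t1}. The last two show
its limits.

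\begin{ex}
In \eqref{e-poly} let the weights be in $T_+$, non-constant, and of mean $1$.
Then $W_n=\sum_xZ(0;n,x)$ is a nonnegative martingale (Bolthausen (1989)), and
its limit $W_\infty$ is in $T_+$. If the martingale is uniformly integrable, as
it is in the weak disorder phase, then $W_\infty$ is not constant. Hence it has
a unimodal density.
\end{ex}

\begin{ex}
Consider the GARCH$(p,q)$ equations
\[
X_n=\sigma_nN_n,\qquad
\sigma_n^2=\alpha_0+\sum_{i=1}^p\alpha_iX_{n-i}^2
+\sum_{j=1}^q\beta_j\sigma_{n-j}^2,
\]
with $\alpha_0>0$, $\alpha_i,\beta_j\geq0$, and independent standard Gaussian
$N_n$. If a strictly stationary solution exists, then $\sigma_n^2$ is in $T_+$
and $X_n$ is in $T$.

Indeed, $\sigma_n^2$ is the increasing limit of the values obtained by starting
the recursion from zero in the remote past (Bougerol and Picard (1992)). These
values are partition functions whose random weights are the variables $N_m^2$,
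which are in $T_+$. For $X_n$, use
$Ee^{izX_n}=E\exp(-z^2\sigma_n^2/2)$ and the factorization
$1+c^2z^2=(1-icz)(1+icz)$. For $p=q=1$ the theorem of Bondesson suffices.
\end{ex}

\begin{ex}
By Theorem \ref{t1} (i), the product of a variable in $T_+$ and an independent
variable in $T$ is in $T$; no symmetry of the second factor is needed. More
generally, let $\{\xi_t\}$ and $\{\eta_t\}$ be independent L\'evy processes such
that $e^{-\xi_t}$ is in $T_+$ for all $t$ and $\eta_1$ is in $T$. For instance,
$\xi$ may be a Brownian motion with drift and $\eta$ any stable process. Then
\[
\int_0^te^{-\xi_{s-}}\,d\eta_s
\]
is in $T$, and so is its limit as $t\to\infty$ when that exists. To see this,
apply the theorem to the Riemann sums
$\sum_je^{-\xi_{t_{j-1}}}(\eta_{t_j}-\eta_{t_{j-1}})$. Earlier results on such
integrals and the Thorin class are in Behme et al.\ (2012).
\end{ex}

\begin{ex}
In Theorem \ref{t1} (ii) suppose that each $X_e$ has $b=0$ and Thorin mass
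$k_e\in(0,\infty]$. Let $x\neq y$ be joined by at least one path. Then $Z_{x,y}$
has $b=0$, and its Thorin mass is
\[
k_*=\min_C\sum_{e\in C}k_e,
\]
where $C$ runs over the sets of edges meeting every path from $x$ to $y$. This
number determines the order of smoothness of the density (Theorem 28.4 of Sato
(1999)).

For the proof, note first that $Z_{x,y}$ takes arbitrarily small values, so
$b=0$. When $b=0$, the quotient of \eqref{e-ggc} by $\log s$ tends to the Thorin
mass as $s\to\infty$. Since
$\Gamma(\gamma)EX^{-\gamma}=\int_0^\infty s^{\gamma-1}Ee^{-sX}ds$, that mass
equals $\sup\{\gamma\colon EX^{-\gamma}<\infty\}$. Let $0<\gamma<k_*$. By the
max-flow min-cut theorem there are numbers $f_\pi\geq0$, indexed by the paths
and with sum $\gamma$, such that $f_e=\sum_{\pi\ni e}f_\pi<k_e$ for all $e$. As
$Z_{x,y}$ dominates the weight of each path,
$Z_{x,y}^\gamma\geq\prod_eX_e^{f_e}$, and hence $EZ_{x,y}^{-\gamma}<\infty$.
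Conversely, on the event that all weights are at most $1$, $Z_{x,y}$ is bounded
by a constant times $\sum_{e\in C}X_e$, which has Thorin mass
$\sum_{e\in C}k_e$. Hence $EZ_{x,y}^{-\gamma}=\infty$ for $\gamma>k_*$.
\end{ex}

\begin{ex}\label{x-rank}
Let $X_1,X_2,X_3$ be independent gamma variables of shape $1$. Then
\[
W=X_1+X_2+X_3+X_1X_2X_3
=\begin{pmatrix}X_3&X_3&1\end{pmatrix}
\begin{pmatrix}1&0&0\\0&X_2&0\\X_2&0&1\end{pmatrix}
\begin{pmatrix}1\\X_1\\X_1\end{pmatrix}
\]
is not in $T$. The two outer factors are $T$-matrices, and in the middle factor
$X_2$ multiplies a matrix of rank two. So rank one cannot be replaced by rank
two in \eqref{e-Tm}.

Indeed, let $S=X_1+X_2+X_3$. The substitution $x_j\to x_j/s$ gives
\[
s^3Ee^{-sW}=E\exp(-S/s-X_1X_2X_3/s^2)=1-3s^{-1}+5s^{-2}+o(s^{-2})
\]
as $s\to\infty$. If \eqref{e-ggc} held for $W$, the leading term would force
$b=0$, $\int\tau(du)=3$, and $\int\log u\,\tau(du)=0$. Then
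\[
\int\log(1+u/s)\,\tau(du)=-\log(s^3Ee^{-sW})=3s^{-1}-\tfrac12s^{-2}+o(s^{-2}).
\]
This gives $\int u\,\tau(du)=3$ by monotone convergence, and then
$\int u^2\tau(du)\leq1$ by Fatou's lemma. These values contradict the
Cauchy--Schwarz inequality.
\end{ex}

\begin{ex}\label{x-joint}
Let $X_1,X_2,X_3$ be as in Example \ref{x-rank}. Let $X_0$ be independent of
them, with the law of the ratio of independent gamma variables of shapes $5$ and
$1$. By Theorem \ref{t1}, every one-dimensional projection of
$Z=X_0(X_1,X_2,X_3)$ is in $T$. But $Z$ is not infinitely divisible.

To see this, let
$\chi(s)=-\log Ee^{-\langle s,Z\rangle}=-\log E\prod_j(1+s_jX_0)^{-1}$. If $Z$
were infinitely divisible with L\'evy measure $\nu$, we would have
\[
\partial_1\partial_2\partial_3\chi(s)
=\int x_1x_2x_3\,e^{-\langle s,x\rangle}\nu(dx)\geq0.
\]
At $s=(1,1,1)$ this derivative is the third cumulant of $V=X_0/(1+X_0)$ under
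the probability measure with density proportional to $(1-V)^3$. Under that
measure $V$ has the beta distribution with parameters $5$ and $4$, whose third
cumulant is negative.
\end{ex}

\section{Concluding remarks}

The proof gives a description of the range of $\Psi_0$ on $\R$ in which no
L\'evy measure appears. A real random variable $X$ is in $T$ if and only if, for
every $\theta>0$, the function $E[(w+X)^{-\theta}]$ has no zeros in $\HH$ and
its logarithmic derivative is a Pick function. Sufficiency is what the proof of
Lemma \ref{l-proj} shows. Necessity holds for linear combinations of independent
gamma variables by Lemma \ref{l-mat} and the first paragraph of that proof, and
it is preserved under convergence in law by Hurwitz's theorem.

Theorem \ref{t2} concerns $u(t,x)$ itself and does not assert that
$\log u(t,x)$ is unimodal. It also uses that the noise is white in space. A
spatially correlated noise multiplies several coordinates by one random factor,
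which is the situation of Example \ref{x-rank}, and we do not know whether the
solution is then in $T$.

Two further questions are left open. In view of Example \ref{x-joint}, one may
ask whether every \emph{pair} of coordinates of the vector $Z$ in Theorem
\ref{t1} is jointly infinitely divisible. In view of Example \ref{x-rank}, one
may ask for a description of all polynomials with nonnegative coefficients that
map independent variables in $T_+$ into $T_+$.

\end{document}
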